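\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{proof}{\par\medskip\noindent{\it Proof.}~}{\hfill $\square$\medskip}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cQ{\mathcal{Q}}
\def\tr{\mathrm{tr}}
\def\res{\mathrm{res}}
\def\rk{\mathrm{rk}}

\title{Two-generator subgroups and the Freiheitssatz for one-relator quotients of surface groups and limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the non-free two-generator subgroups of torsion-free one-relator surface groups, including those of genus two. Unless the relator is a simple curve, they are all conjugate into a single malnormal two-generator one-relator group. This subgroup decides whether the whole group is hyperbolic and virtually special. We also prove a Freiheitssatz for cyclic splittings of limit groups with no restriction on the exponent sum. It determines exactly when the complement of a non-separating curve embeds in a one-relator surface group. Both results come from a unique product property for affine actions on the Linnell skew field. In contrast, every finitely presented group is, up to a free factor, a one-relator quotient of a hyperbolic limit group.
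\end{abstract}

\section{Introduction}

The subgroup theory of one-relator groups begins with a theorem of Magnus \cite{Mag}.

\begin{Theorem}{\rm [The Freiheitssatz]}
If $M$ is a free factor of a free group $F$, and $R\in F$ is not conjugate into $M$, then $M$ embeds in $F/\<\<R\>\>$.
\end{Theorem}

Louder and Wilton \cite{LW} found a counterpart in which the subgroup is restricted only by its rank. An element of a free group is {\em imprimitive} if it belongs to no basis.

\begin{Theorem}\label{lw}
Let $1\ne R\in F$ not be a proper power. If $R$ is not imprimitive in any subgroup of rank two, then all two-generator subgroups of $F/\<\<R\>\>$ are free. Otherwise there is a unique maximal subgroup $K$ of rank two in which $R$ is imprimitive, $K/\<\<R\>\>$ embeds in $F/\<\<R\>\>$, and every non-free two-generator subgroup is conjugate into it.
\end{Theorem}

This confines the obstructions to hyperbolicity to a two-generator subgroup. After work of Linton \cite{Lin1,Lin2}, which rests on the theorems of Collins \cite{Col} about intersections of Magnus subgroups, Gersten's conjecture has now been settled \cite{OA1,OA2}. See \cite{RH} for relative hyperbolicity.

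\begin{Theorem}\label{oa}
A finitely generated one-relator group with no Baumslag--Solitar subgroup is hyperbolic and virtually compact special.
\end{Theorem}

Hempel \cite{Hem} began the extension of one-relator theory to {\em one-relator surface groups} $G=\Sigma/\<\<R\>\>$. Throughout, $\Sigma=\pi_1(S)$ for a closed orientable surface $S$ of genus at least two. Howie \cite{How} continued this work. Howie and Saeed \cite{HS1} extended the theorems of Bagherzadeh \cite{Bag} and Collins to the subsurfaces cut off by separating curves. They had to exclude the complement of a non-separating curve, for which the Freiheitssatz can fail. In \cite{HS2} they proposed a one-relator theory for all limit groups (finitely generated fully residually free groups), and proved the following.

\begin{Theorem}\label{hs}
Let $L=\<M,t\mid t^{-1}\beta t=\beta'\>$ be a $1$-acylindrical splitting of a limit group. If $R$ has cyclically reduced $t$-length at least $2$, and $t$-exponent sum $0$ or $\pm1$, then $M$ embeds in $L/\<\<R\>\>$.
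\end{Theorem}

Here {\em $1$-acylindrical} means that no non-trivial element fixes two edges of the Bass--Serre tree.

We prove the following. Call $R\in\Sigma$ {\em admissible} if it is non-trivial, is not a proper power, and is not represented by a simple closed curve. Call a group {\em thin} if it is infinite and finitely generated and its first $L^2$-Betti number is zero. In the groups we consider, every non-free two-generator subgroup is thin.

\medskip\noindent{\bf Theorem \ref{thin}}
{\it Let $R$ be admissible. Then $G$ has a non-cyclic thin subgroup if and only if $R$ is imprimitive in some subgroup $K\le\Sigma$ of rank two. In that case $K$ can be chosen so that $P=K/\<\<R\>\>$ embeds in $G$ as a malnormal subgroup, and every non-cyclic thin subgroup of $G$ is conjugate into $P$.}

\medskip\noindent{\bf Theorem \ref{hyp}}
{\it Let $R$ be admissible. Then $G$ is hyperbolic and virtually compact special, unless $P$ exists and contains a Baumslag--Solitar group.}

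\medskip
For the next result, we attach to $R\in L$ a subgroup $K_R$ containing $\beta$ and $R$ (see \S\ref{fhs}). For a positive word $R=tg_1\cdots tg_\ell$ it is $\<\beta,tg_1,\dots,tg_\ell\>$.

\medskip\noindent{\bf Theorem \ref{frei}}
{\it Let $L$ be as in Theorem \ref{hs}, with $\beta\neq1$, and let $R$ have non-zero $t$-exponent sum. If $K_R$ has deficiency at least three, then $M$ embeds in $L/\<\<R\>\>$.}

\medskip
For surfaces this gives an exact criterion: every failure of the Freiheitssatz comes from an immersed one-holed torus (Corollary \ref{exact}). Finally, there can be no one-relator theory covering all relators in all limit groups.

\medskip\noindent{\bf Theorem \ref{wild}}
{\it For every finitely presented group $\Gamma$ and every $k\ge1$ there are a hyperbolic limit group $L$, an element $y\in L$ that is not a proper power, and a free group $F_d$ of finite rank, with $L/\<\<y^k\>\>\cong\Gamma*\Z/k*F_d$.}

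\medskip
Results on surface groups are often deduced by mapping onto a free group. This does not yield Theorem \ref{thin} or Theorem \ref{frei}: in genus two the free quotients have rank at most two, where Theorem \ref{lw} says nothing. Our replacement is Theorem \ref{up}. It combines the up-down lemma of \cite{LW} with the use of $L^2$-cocycles in the manner of Peterson and Thom \cite{PT}. We do not prove that $G$ is hyperbolic relative to $P$, and for general limit groups we do not analyse the case where $K_R$ has deficiency at most two.

Background is collected in \S\ref{prelim}, and the unique product property is proved in \S\ref{unique}. The four theorems are proved in \S\S\ref{fhs}--\ref{limit}.

\section{Preliminaries}\label{prelim}

Let $G$ be a countable locally indicable group. By \cite{JLA}, $\Q G$ lies in a skew field $D=D(G)$, its Linnell skew field. We use the following properties (see \cite{JLA} and \cite[Chapter 10]{Luck}). For $Q\le G$ we have $D(Q)\subset D$, coset representatives of $Q$ are linearly independent over $D(Q)$, and $b_i^{(2)}(Q)=\dim_DH_i(Q;D)$. If $Q/N\cong\Z$, then $D(Q)$ embeds in a skew Laurent series field $D(N)((t))$.

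A {\em cocycle} on $Q$ is a map $c:Q\to D$ with $c(gh)=c(g)+gc(h)$. It defines an affine action
$$g\cdot z=gz+c(g)\qquad(z\in D),$$
in which each $g\ne1$ has exactly one fixed point. If $Q\neq1$ is finitely generated, the cocycles form a right $D$-space of dimension $b_1^{(2)}(Q)+1$. Hence {\em $Q$ is thin if and only if it has a fixed point in every such action}.

A non-free two-generator subgroup is thin, because a non-zero element of its relation module imposes a non-trivial linear condition on cocycles. A non-cyclic thin subgroup is freely indecomposable, so it is one-ended by Stallings' theorem.

\begin{Proposition}\label{facts}
Let $R\in\Sigma$ be admissible, $N=\<\<R\>\>$ and $G=\Sigma/N$.
\begin{enumerate}
\item[(a)] $G$ is locally indicable, of cohomological dimension at most $2$, and $N^{ab}$ is the free $\Z G$-module on the class of $R$.
\item[(b)] $b_1^{(2)}(G)>0$, and every finitely generated subgroup of $G$ is of type $FP$.
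\item[(c)] There is a cocycle $\zeta:\Sigma\to\Z G$ with $\zeta(R)\ne0$.
\item[(d)] Let $\phi:G\to\Z$ be onto. The kernel of $\Sigma\to G\to\Z$ has a finitely generated free factor $F\ni R$ such that $G$ is an HNN extension of the one-relator group $H=F/\<\<R\>\>$. The associated subgroups $X,Y$ are Magnus subgroups of $H$, and $\phi$ is the exponent sum of the stable letter.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (a) is in \cite{Hem,How}. Dicks and Linnell \cite[Theorem 5.1]{DL} show that $b_1^{(2)}(G)>0=b_2^{(2)}(G)$. Finitely generated subgroups of a locally indicable group of cohomological dimension two with $b_2^{(2)}=0$ are of type $FP_2$ \cite{JL}, which gives (b).

By \cite{Hem}, $N$ contains no non-trivial power of a simple loop. So by Maskit's planarity theorem \cite{Mas}, the covering surface $\tilde S$ with group $N$ is not planar. Intersection with a non-separating closed curve in $\tilde S$ gives a class in $H^1_c(\tilde S)=H^1(\Sigma;\Z G)$ that is non-zero on $N$, and hence on $R$. This proves (c).

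Part (d) is Hempel's splitting \cite{Hem}, \cite[Proposition 2.2]{HS1}. The group $F$ is that of a shortest chain of fundamental domains carrying $R$ in the infinite cyclic cover.
\end{proof}

We also need one case of the dependence theorem of \cite{LW}.

\begin{Theorem}\label{dep}
Let $1\neq R\in F$ not be a proper power, and let $\Lambda\le F$ be finitely generated. Let $R_i=g_iRg_i^{-1}\in\Lambda$ $(1\le i\le n)$ be pairwise non-conjugate in $\Lambda$, with $g_1=1$. Suppose there is no splitting $\Lambda=\Lambda'*\<R_j\>$ with all other $R_i$ conjugate into $\Lambda'$. Then
$$\rk\<\Lambda,g_1,\dots,g_n\>\le\rk\Lambda+1-n.$$
\end{Theorem}

\section{A unique product property}\label{unique}

Consider a finite simple bipartite graph with vertex classes $C$ and $U$, where $C$ is totally ordered. A vertex of $U$ is {\em good} if it has degree one. A vertex $c\in C$ is {\em good} if all its neighbours lie in one component of the subgraph spanned by $U\cup\{c'<c\}$, or in one component of that spanned by $U\cup\{c'>c\}$. The next lemma is the up-down lemma of \cite{LW}.

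\begin{Lemma}\label{updown}
If the graph is connected and has an edge, it has at least two good vertices.
\end{Lemma}

\begin{proof}
We use induction on the number of vertices. The case $|C|=1$ is clear. Otherwise the greatest and least elements of $C$ are both good, unless deleting one of them, say $c$, disconnects the graph. In that case each resulting component spans, together with $c$, a smaller connected graph. This graph has a good vertex other than $c$, which is also good in the whole graph.
\end{proof}

\begin{Theorem}\label{up}
Let a countable locally indicable group $G$ act affinely on $D$ by means of a cocycle. Let $Z\subset D$ and $\Omega\subset G$ be finite, with $|Z|\ge2$ and $\Omega\ne\emptyset$. Then some point lies in $g\cdot Z$ for exactly one $g\in\Omega$.
\end{Theorem}

\begin{proof}
The group $G$ has a Conradian left order \cite{RR}. Thus every non-trivial finitely generated subgroup has a non-zero homomorphism to $\mathbb R$ which is non-negative on positive elements.

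We first show that if a square matrix $A$ over $\Z G$ is supported on positive elements, then $I-A$ is invertible over $D$. We use induction on the size of the support, the empty case being trivial. Let $Q$ be generated by the support. By rational approximation there is an epimorphism $\psi:Q\to\Z$ which is non-negative on the support. Write $A=A_0+A_+$, where $A_0$ is the part supported on $\ker\psi$. Its support is smaller, so $I-A_0$ is invertible over $D$, and hence over $D(\ker\psi)$. Therefore $I-A$ is invertible over $D(\ker\psi)((t))$, and so over $D(Q)$.

Now suppose the theorem fails. Join each $g\in\Omega$ to the points of $g\cdot Z$, and apply Lemma \ref{updown} to a component of this graph. No point has degree one, so some $g\in\Omega$ is good. Translating, and reversing the order if necessary, we may assume that $g=1$ and that the points $z_0,\dots,z_r$ of $Z$ are connected through sets $h\cdot Z$ with $h>1$.

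Put $d_i=z_i-z_0$. Since $h\cdot z_j-h\cdot z_k=h(d_j-d_k)$, summing along connecting chains gives $d=Ad$, where $d=(d_1,\dots,d_r)^T$ and $A$ is supported on positive elements. Hence $d=0$, which contradicts $|Z|\ge2$.
\end{proof}

\section{The Freiheitssatz}\label{fhs}

Let $L=\<M,t\mid t^{-1}\beta t=\beta'\>$, and let $R$ have non-zero exponent sum. After inversion and conjugation we can write $R$ in cyclically reduced form as
$$R=t^{\varepsilon_1}g_1\cdots t^{\varepsilon_\ell}g_\ell,\qquad g_i\in M,\quad\varepsilon_i=\pm1,$$
with $\varepsilon_1=\varepsilon_2=1$ (indices modulo $\ell$). Let $h_i$ be $tg_i$, $tg_it^{-1}$, $g_i$ or $g_it^{-1}$ according as $(\varepsilon_i,\varepsilon_{i+1})$ is $(1,1)$, $(1,-1)$, $(-1,1)$ or $(-1,-1)$. Then $R=h_1\cdots h_\ell$. We set
$$K_R=\<\beta,h_1,\dots,h_\ell\>,\qquad p_i=h_1\cdots h_{i-1}.$$
If $e$ is the edge from $M$ to $tM$ in the Bass--Serre tree, then one period of the axis of $R$ crosses the edges $p_1e,\dots,p_\ell e$ with signs $\varepsilon_1,\dots,\varepsilon_\ell$.

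\begin{Theorem}\label{frei}
Let $L$ be as in Theorem \ref{hs}, with $\beta\neq1$, and let $R$ have non-zero $t$-exponent sum. If $K_R$ has deficiency at least three, then $M$ embeds in $L/\<\<R\>\>$.
\end{Theorem}

\begin{proof}
Put $K=K_R$ and $V=K\cap M$. With $h_1=tg_1$ as stable letter, $K$ is an HNN extension of $V$ over $\<\beta\>$, and $L=M*_VK$. So it is enough to embed $V$ in $K/\<\<R\>\>$.

Local indicability passes to subdirect products, so $K/\<\<R\>\>$ has a largest locally indicable quotient $\bar K=K/N$. It also passes to extensions, so $H_1(N/\<\<R\>\>;\Q)=0$. Thus $H_1(N;\Q)$ is generated by $R$ as a $\Q\bar K$-module.

\medskip\noindent{\bf Step 1.} {\em In $\bar K$, the element $\beta$ has infinite order, and $p_i\<\beta\>\ne p_j\<\beta\>$ whenever $\varepsilon_i\ne\varepsilon_j$.}

Since $h_ie\ne e$, acylindricity shows that $[h_i,\beta]\ne1$. Choose a homomorphism $f$ from $L$ to a free group $F$ that kills none of these commutators, with $b=f(\beta)$ cyclically reduced. Let $f_n$ be the composite of $f$ with the twist $t\mapsto\beta^nt$. Then
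$$f_n(R)=b^{\varepsilon_1n}f(h_1)\cdots b^{\varepsilon_\ell n}f(h_\ell).$$
No $f(h_i)$ commutes with $b$, so the cancellation in this cyclic word is bounded independently of $n$. Hence there is a constant $m$ with the following property for large $n$. The axis of $f_n(R)$ in the Cayley tree contains the segment from $f_n(p_i)b^m$ to $f_n(p_i)b^{n-m}$, and crosses it in the direction $\varepsilon_i$. Also $f_n(R)$ does not commute with $b$.

Let $u_n$ be the root of $f_n(R)$. The group $F/\<\<u_n\>\>$ is locally indicable \cite{Bro}, so the relations of $\bar K$ hold in it. By Weinbaum's subword theorem \cite{Wei}, two vertices of the axis with the same image in this group differ by a power of $u_n$.

If $\beta^k=1$ in $\bar K$ with $k\ne0$, then for large $n$ we find that $b^k$ is a power of $u_n$, which is impossible. If $p_i\beta^k=p_j$, then for large $n$ a power of $u_n$ carries part of the $i$th segment to part of the $j$th, preserving the direction of $b$. Since $u_n$ translates the axis, $\varepsilon_i=\varepsilon_j$.

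\medskip\noindent{\bf Step 2.} {\em The element $a=\sum\varepsilon_ip_i\<\beta\>$ of $\Q[\bar K/\<\beta\>]$ has zero annihilator in $\Q\bar K$.}

By Step 1, every $p_i\<\beta\>$ lies in the support of $a$. Since $K$ has deficiency at least three, there is a non-zero cocycle $c:K\to D(\bar K)$ with $c(R)=c(\beta)=0$. Its restriction to $N$ factors through $H_1(N/\<\<R\>\>;\Q)=0$, so $c$ is defined on $\bar K$.

The map $g\<\beta\>\mapsto c(g)$ is equivariant for the affine action, and sends the support of $a$ to $Z=\{c(p_1),\dots,c(p_\ell)\}$. As $c(p_1)=0$ and $K=\<\beta,R,p_1,\dots,p_\ell\>$, we have $|Z|\ge2$. Given $0\neq\xi\in\Q\bar K$, apply Theorem \ref{up} with $\Omega$ the support of $\xi$. The terms of $\xi a$ lying over a uniquely covered point cannot cancel, so $\xi a\ne0$.

\medskip\noindent{\bf Step 3.} Let $T$ be the Bass--Serre tree of $K$. By Step 1, $N$ acts on $T$ with trivial edge stabilizers, so $N\cap V$ is a free factor of $N$. The map
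$$H_1(N;\Q)\to H_1(N\backslash T;\Q)\subset\Q[\bar K/\<\beta\>]$$
sends the generator $R$ to $a$, so it is injective by Step 2. It kills the direct summand $H_1(N\cap V;\Q)$, which is therefore zero. A non-trivial residually free group maps onto $\Z$, so $N\cap V=1$.
\end{proof}

A non-separating simple closed curve $\beta$ on $S$ gives a splitting of $\Sigma$ of the above kind, with $M=\pi_1(S\smallsetminus\beta)$.

\begin{Corollary}\label{exact}
Suppose $R\in\Sigma$ is not conjugate into $M$. Then $M\to\Sigma/\<\<R\>\>$ fails to be injective if and only if, after conjugating $R$, there is $s\in tM$ such that $R\in\<\beta,s\>$ and the elements $\beta$, $s^{-1}\beta s$ satisfy a non-trivial relation in the one-relator group $\<\beta,s\mid R\>$.
\end{Corollary}

\begin{proof}
The condition is sufficient, as $\beta$ and $s^{-1}\beta s$ freely generate a subgroup of $M$. Conversely, suppose $M$ does not embed. By Theorems \ref{hs} and \ref{frei}, the exponent sum is non-zero and $K_R$ has deficiency at most two. Subgroups of finite index in $\Sigma$ have deficiency at least three, so $K_R$ is free of rank two. In the corresponding covering surface, $\beta$ lifts to a non-separating curve, which induces the splitting of $K_R$ used above. So this surface is a one-holed torus, with $K_R=\<\beta,s\>$ and $V=\<\beta,s^{-1}\beta s\>$ for some $s\in h_1V$. Since $\Sigma=M*_VK_R$, the group $V$ does not embed in $K_R/\<\<R\>\>$.
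\end{proof}

\noindent{\bf Example}
The relator $s^n\beta$, with $n\geq1$, has exponent sum $n$ and kills $\beta^{-1}s^{-1}\beta s\in M$. So the deficiency bound in Theorem \ref{frei} is sharp for every non-zero exponent sum.

\section{Thin subgroups of one-relator surface groups}\label{subgps}

Let $R$ be admissible, $N=\<\<R\>\>$ and $G=\Sigma/N$. By Proposition \ref{facts}, $N^{ab}$ has a $\Z$-basis $R_g$ $(g\in G)$ consisting of classes of conjugates of $R$, with $hR_g=R_{hg}$.

Let $Q\le G$ be finitely generated of infinite index. (Thin subgroups have infinite index, since $b^{(2)}_1(G)>0$.) Its preimage $\tilde Q\le\Sigma$ is free. So for each $\Q Q$-module $W$ the transgression
$$\tr:\mathrm{Hom}_Q(N^{ab},W)\to H^2(Q;W)$$
is onto, and its kernel consists of the restrictions of cocycles $\tilde Q\to W$. Let $[g]_Q\in H^2(Q;\Q Q)$ be the transgression of the map that sends $R_{qg}$ to $q$ for $q\in Q$, and all other basis elements to $0$. Put
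$$E(Q)=\{g\in G:[g]_Q\ne0\}.$$
Since $Q$ is of type $FP$, the class $\tr(\theta)$ depends only on the values of $\theta$ on a fixed finite set of $Q$-orbits of basis elements. Hence $E(Q)$ is a finite union of cosets $Qg$, and
\begin{equation}\label{tr}
\tr(\theta)=\sum_{Qg\subset E(Q)}[g]_Q\otimes\theta(R_g)\quad\mbox{in}\quad H^2(Q;\Q Q)\otimes_{\Q Q}W=H^2(Q;W).
\end{equation}
It follows that $E(Q)\subset E(B)$ when $Q\le B$. Also $E(gQg^{-1})=gE(Q)$. If $Q$ is one-ended, then $H^i(Q;\Q Q)=0$ for $i\ne2$. As $Q$ is of type $FP$, this forces $H^2(Q;\Q Q)\ne0$, so $E(Q)\ne\emptyset$.

Let $\cQ$ be the set of thin subgroups $Q$ with $1\in E(Q)$. Its members are non-cyclic, every non-cyclic thin subgroup has a conjugate in $\cQ$, and every thin overgroup of a member is a member.

\begin{Lemma}\label{join}
If $Q_1,Q_2\in\cQ$, then $B=\<E(Q_1),E(Q_2)\>$ belongs to $\cQ$.
\end{Lemma}

\begin{proof}
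The group $B$ is finitely generated and contains $Q_1$ and $Q_2$. We must show that it is thin. Take $\zeta$ from Proposition \ref{facts}(c), and put $\xi=\zeta(R)$. Multiplying $\zeta$ on the right by an element of $G$, we may assume that $1\in\mathrm{supp}\,\xi$. By (\ref{tr}),
$$0=\tr(\zeta|_N)=\sum_{Q_ig\subset E(Q_i)}[g]_{Q_i}\otimes g\xi .$$
The module $H^2(Q_i;\Q G)$ is a direct sum indexed by the cosets of $Q_i$. Each pair $(Q_ig,s)$ with $g\in E(Q_i)$ and $s\in\mathrm{supp}\,\xi$ contributes a non-zero term at the coset $Q_igs$, and this term must cancel. So there are $g'\in E(Q_i)$ and $s'\in\mathrm{supp}\,\xi$ with $s'\ne s$ and $g's'=gs$. If $s\in B$ then $s'\in B$.

Take any cocycle on $B$, and let $z_i$ be the fixed point of $Q_i$. Set
$$Z=\{g^{-1}\cdot z_i: g\in E(Q_i),\ i=1,2\},\qquad\Omega=\{s^{-1}:s\in B\cap\mathrm{supp}\,\xi\}.$$
Both sets are finite and non-empty, and we have just shown that no point lies in $h\cdot Z$ for exactly one $h\in\Omega$. By Theorem \ref{up}, $Z$ is a single point. This point is $z_1=z_2$, and $B$ fixes it.
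\end{proof}

So $\cQ$ is directed, and its union is a subgroup $P$ containing $E(Q)$ for all $Q\in\cQ$. It has infinite index, for otherwise it would be finitely generated and hence thin. Let $\Phi$ be the smallest free factor of the free group $\tilde P$ that contains $R$. It is finitely generated. Let $Q_0\le P$ be its image, and put $A=\Q P$.

We shall use the following duality. If $Q\le P$ is finitely generated and one-ended, then applying $\mathrm{Hom}_A(-,A)$ to a finite projective resolution of $\Q[P/Q]$ of length two gives one of $H^2(Q;A)$. So $\mathrm{Ext}^2_A(-,A)$ interchanges these two modules, functorially. For two such subgroups $Q\le B$, it interchanges the projection $\Q[P/Q]\to\Q[P/B]$ and the restriction $\res:H^2(B;A)\to H^2(Q;A)$.

\begin{Lemma}\label{fg}
$P$ belongs to $\cQ$, and $Q_0$ has finite index in $P$.
\end{Lemma}

\begin{proof}
Let $\theta_0:N^{ab}\to A$ send $R_g$ to $g$ for $g\in P$, and to $0$ otherwise. For $Q\in\cQ$ let $\omega_Q=\tr(\theta_0)\in H^2(Q;A)$. These classes are compatible with restriction. For finitely generated $B$ with $Q_0\le B\le P$, define a map of right $A$-modules
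$$e_{B,Q}:H^2(B;A)\to H^2(Q;A),\qquad\tr(\theta)\mapsto\omega_Q\,\theta(R_1).$$
To see that this is well defined, let $c:\tilde B\to A$ be a cocycle. Its restriction to the free factor $\Phi$ extends to a cocycle $c'$ on $\tilde P$, and $c'(R_g)=g\,c(R)$ for $g\in P$. Since $E(Q)\subset P$, (\ref{tr}) gives $\omega_Q\,c(R)=\tr(c'|_N)=0$.

Fix $Q\in\cQ$ containing $Q_0$, and let $B\in\cQ$ contain $E(Q)$. By (\ref{tr}), the restriction from $B$ to $Q$ equals $e_{B,Q}$. Hence $\res\circ e_{B,B}=e_{B,Q}=\res$. Dually, the endomorphism of $\Q[P/B]$ corresponding to $e_{B,B}$ is the identity on the image of $\Q[P/Q]$. That image is everything, so $e_{B,B}=1$.

If $B\le B'\in\cQ$, then also $e_{B',B'}=1$, so $e_{B,B'}$ is inverse to the restriction from $B'$ to $B$. Dually $\Q[P/B]\to\Q[P/B']$ is an isomorphism, whence $B=B'$. Therefore $P=B\in\cQ$.

Finally, $e_{Q_0,P}\circ\res=e_{P,P}=1$. So the restriction
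$$H^2(P;A)\to H^2(Q_0;A)=\bigoplus_jH^2(C_j;A)$$
is split injective, where the $C_j$ are the one-ended factors in the Grushko decomposition of $Q_0$. Dually, $\bigoplus_j\Q[P/C_j]\to\Q$ is split surjective. Thus some $\Q[P/C_j]$ has a non-zero invariant vector, and that $C_j$ has finite index in $P$.
\end{proof}

\begin{Lemma}\label{ell}
Some epimorphism $\phi:G\to\Z$ vanishes on $P$. For any such $\phi$, the group $P$ is conjugate into the base group $H$ of Proposition \ref{facts}(d).
\end{Lemma}

\begin{proof}
Since $E(P)=P$, (\ref{tr}) gives $\dim H^2(P;\Q)\le1$. For groups of type $FP$ and cohomological dimension two, the ordinary and $L^2$-Euler characteristics agree \cite{Eck}. So $\chi(P)=b_2^{(2)}(P)\ge0$, and $\dim H^1(P;\Q)\le2$. As $\dim H^1(G;\Q)\ge3$, the required $\phi$ exists.

For any such $\phi$, the intersection $\tilde P\cap F$ is a free factor of $\tilde P$ containing $R$, so it contains $\Phi$. Thus $Q_0\le H$. By Lemma \ref{fg}, $P$ has a finite orbit in the Bass--Serre tree, and so it fixes a vertex.
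\end{proof}

\begin{Theorem}\label{thin}
Let $R$ be admissible. Then $G$ has a non-cyclic thin subgroup if and only if $R$ is imprimitive in some subgroup $K\le\Sigma$ of rank two. In that case $K$ can be chosen so that $P=K/\<\<R\>\>$ embeds in $G$ as a malnormal subgroup, and every non-cyclic thin subgroup of $G$ is conjugate into $P$.
\end{Theorem}

\begin{proof}
Suppose $G$ has a non-cyclic thin subgroup, and let $P$ be the union of $\cQ$. It is a maximal thin subgroup, and every non-cyclic thin subgroup is conjugate into it.

If $P\cap gPg^{-1}\ne1$, take any cocycle on $\<P,g\>$ and let $z$ be the fixed point of $P$. A non-trivial element fixes both $z$ and $g\cdot z$, so $g\cdot z=z$. Hence $\<P,g\>$ is thin and $g\in P$. So $P$ is malnormal.

By Lemma \ref{ell} we may replace $P$ by a conjugate lying in $H=F/\<\<R\>\>$. One-relator groups are coherent \cite{JL}, so $P$ has a finite presentation. Lift its generators to $F$, and express its relators as products of conjugates of $R^{\pm1}$. The lifts and these conjugates generate a subgroup $\Lambda\le F$, containing conjugates $r_i=g_iRg_i^{-1}$, such that
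$$\Lambda/\<\<r_1,\dots,r_n\>\>\to P$$
is an isomorphism. Among all such data, minimise first $\rk\Lambda$ and then $n$. We have $n\ge1$, since $P$ is not free, and after conjugating we may take $g_1=1$. Minimality gives the hypotheses of Theorem \ref{dep}. Counting cocycles on $P$ gives $\rk\Lambda-n\le1$. Hence $K_1=\<\Lambda,g_1,\dots,g_n\>$ has rank at most two.

The image of $K_1$ in $H$ contains $P$, so it is not cyclic. Thus $K_1$ has rank two and $R$ is imprimitive in it. By Theorem \ref{lw}, $K_1$ lies in a subgroup $K\le F$ of rank two such that $K/\<\<R\>\>$ embeds in $H$. This non-free two-generator group is thin and contains $P$, so it equals $P$.

Conversely, let $R$ be imprimitive in $K_0\le\Sigma$ of rank two. Since $\dim H^1(\Sigma;\Q)\ge4$, we can choose $\phi$ vanishing on $K_0$. Then $K_0\cap F$ is a free factor of $K_0$ containing $R$, so $K_0\le F$. By Theorem \ref{lw}, $H$ has a non-free two-generator subgroup.
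\end{proof}

\noindent{\bf Example}
Simple relators must be excluded. In genus two, a separating curve gives $\Z^2*\Z^2$, which has two conjugacy classes of maximal non-cyclic thin subgroups. A non-separating curve gives $\Z*\Z^2$, although the curve is primitive in every free subgroup containing it.

\section{Hyperbolicity}\label{hyperb}

With Theorem \ref{thin} available, we can adapt Linton's study of path stabilizers \cite{Lin1} to Hempel's splitting.

\begin{Theorem}\label{hyp}
Let $R$ be admissible. Then $G$ is hyperbolic and virtually compact special, unless $P$ exists and contains a Baumslag--Solitar group.
\end{Theorem}

\begin{proof}
Suppose we are not in the exceptional case. By Theorem \ref{thin}, $G$ has no Baumslag--Solitar subgroup. Choose $\phi$ as in Lemma \ref{ell}, or arbitrarily if $P$ does not exist, and let $T$ be the Bass--Serre tree. Every non-cyclic thin subgroup fixes a vertex of $T$. By Theorem \ref{oa}, $H$ is hyperbolic and virtually compact special. Its Magnus subgroups $X,Y$ are quasiconvex \cite{Lin2}.

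We claim that for $J\le H$ the map $H_1(J\cap X;D)\to H_1(J;D)$ is injective. Put $W=D\otimes_{\Z J}\Z H$. The Fox derivative of $R$ with respect to a letter that occurs in $R$ but is not in $X$ is non-zero in $\Z H$, by \cite{Wei}. It acts injectively on $W$, because $D(J)\otimes_{\Z J}\Z H$ embeds in $D$. So the second homology of the presentation complex of $H$, relative to the rose for $X$ and with coefficients in $W$, is zero. Thus $H_1(X;W)\to H_1(H;W)$ is injective, and the claim follows from Shapiro's lemma. The same holds for $Y$.

Consequently, if $p\subset q$ are geodesic paths of positive length in $T$, then the inclusion of stabilizers $G_q\le G_p$ is injective on $H_1(-;D)$. These stabilizers are free, and $\rk\,G_q\le\rk\,G_p$. Each is a finitely generated subgroup of an edge group, so it is quasiconvex in the vertex groups along the path. Two quasiconvex subgroups $J,J'$ of a hyperbolic group have only finitely many double cosets $JgJ'$ with $J\cap gJ'g^{-1}$ infinite \cite{GMRS}. By induction, there are finitely many orbits of paths of any given length with non-trivial stabilizer.

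Suppose there are arbitrarily long paths with non-trivial stabilizer. Let $r\ge1$ be the largest rank that occurs for arbitrarily long paths. Choose $k\geq1$ so that no path of length at least $k$ has a stabilizer of larger rank. A sufficiently long path $q$ with $\rk\,G_q=r$ contains distinct subpaths $p$ and $\tau p$ of length $k$, pointing the same way along $q$. Then $\tau$ acts hyperbolically. The groups $J=G_p$ and $\tau J\tau^{-1}$ have rank $r$ and contain $G_q$. The group $B=\<J,\tau\>$ is non-cyclic and fixes no vertex. We obtain a contradiction by showing that it is thin.

\medskip\noindent{\bf Case 1.} If $r=1$, then in any affine action of $B$ the groups $J$, $G_q$ and $\tau J\tau^{-1}$ have the same unique fixed point. So $\tau$ fixes it too.

\medskip\noindent{\bf Case 2.} If $r\ge2$, then $q$ is coherently oriented, since Magnus subgroups are cyclonormal \cite{Bag}. So $\phi(\tau)\ne0$. The injections on $H_1(-;D)$ above are now isomorphisms, so a cocycle on $J$ or on $\tau J\tau^{-1}$ is determined by its restriction to $G_q$. The subgroup $B_n=\<\tau^n,\ \tau^iJ\tau^{-i}\ (i\in\Z)\>$ has index $n$ in $B$, and a cocycle on it is determined by its values on $J$ and $\tau^n$. Hence $n\,b_1^{(2)}(B)=b_1^{(2)}(B_n)\le r$ for all $n$, and $B$ is thin.

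\medskip
So the splitting is acylindrical. By the combination theorem \cite{BF,Kap}, $G$ is hyperbolic and $H$ and $X$ are quasiconvex in $G$. Since $H$ is virtually compact special, so is $G$, by Wise's quasiconvex hierarchy theorem \cite{Wise}.
\end{proof}

\section{Arbitrary relators in limit groups}\label{limit}

The relator in Theorem \ref{frei} acts hyperbolically on the tree. An elliptic relator can kill many edge groups at once.

\begin{Theorem}\label{wild}
For every finitely presented group $\Gamma$ and every $k\ge1$ there are a hyperbolic limit group $L$, an element $y\in L$ that is not a proper power, and a free group $F_d$ of finite rank, with $L/\<\<y^k\>\>\cong\Gamma*\Z/k*F_d$.
\end{Theorem}

\begin{proof}
Take a presentation of $\Gamma$ with a non-empty set of non-trivial relators. Replace each relator $r$ by the two relators $zr$ and $z^2r$, where $z$ is a new generator. This gives a presentation $\<x_1,\dots,x_n\mid r_1,\dots,r_m\>$ of $\Gamma$ in which the $\<r_j\>$ form a malnormal family in $E=F(x_1,\dots,x_n)$, and each $r_j$ is cyclically reduced and involves at least two generators.

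Let $F=F(y,y_1,\dots,y_n)$, and embed $E$ in $F$ by $\iota(x_i)=y_i^{-1}y^ky_i$. The cyclic reduction of $u_j=\iota(r_j)$ involves some $y_i$, and the Stallings graph of $\iota(E)$ has only one edge labelled $y_i$. So any element conjugating a non-trivial power of $u_j$ into $\iota(E)$ lies in $\iota(E)$. Hence the $\<u_j\>$ form a malnormal family in $F$. Define
$$L=\<F,E,s_1,\dots,s_m\mid s_1=1,\ s_jr_js_j^{-1}=u_j\ (1\le j\le m)\>.$$
This is a $1$-acylindrical graph of free groups with cyclic edge groups, so $L$ is hyperbolic \cite{BF}.

The group $\<F,t_1,\dots,t_m\mid[t_j,u_j]=1\>$ is an iterated extension of centralizers of $F$, and so is a limit group \cite{MR}. Map $L$ to it by the identity on $F$, by $x\mapsto t_1\iota(x)t_1^{-1}$ on $E$, and by $s_j\mapsto t_jt_1^{-1}$. Since $\iota(x)\in\<u_j\>$ only if $x\in\<r_j\>$, reduced loops in the graph of groups go to reduced words. By Britton's lemma the map is injective, so $L$ is a limit group.

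The map $\iota$ extends to a retraction $L\to F$, so $y$ is not a proper power. Killing $y^k$ kills every $u_j$, and hence every $r_j$. Therefore
$$L/\<\<y^k\>\>=\<y\mid y^k\>*F(y_1,\dots,y_n)*\Gamma*F(s_2,\dots,s_m).$$
\end{proof}

In particular, a one-relator quotient of a hyperbolic limit group can have unsolvable word problem, can be incoherent, and can have torsion although the relator is not a proper power. By Brady's example \cite{Bra}, it can also be non-hyperbolic without containing a Baumslag--Solitar group.

\begin{thebibliography}{99}
\bibitem{Bag} G.H. Bagherzadeh, {\it Commutativity in one-relator groups}, J. London Math. Soc. (2) {\bf 13} (1976).
\bibitem{BF} M. Bestvina and M. Feighn, {\it A combination theorem for negatively curved groups}, J. Differential Geom. {\bf 35} (1992).
\bibitem{Bra} N. Brady, {\it Branched coverings of cubical complexes and subgroups of hyperbolic groups}, J. London Math. Soc. (2) {\bf 60} (1999).
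\bibitem{Bro} S.D. Brodski\u\i, {\it Equations over groups, and groups with one defining relation}, Siberian Math. J. {\bf 25} (1984).
\bibitem{Col} D.J. Collins, {\it Intersections of Magnus subgroups of one-relator groups}, London Math. Soc. Lecture Note Ser. {\bf 311} (2004).
\bibitem{DL} W. Dicks and P.A. Linnell, {\it $L^2$-Betti numbers of one-relator groups}, Math. Ann. {\bf 337} (2007).
\bibitem{Eck} B. Eckmann, {\it Projective and Hilbert modules over group algebras, and finitely dominated spaces}, Comment. Math. Helv. {\bf 71} (1996).
\bibitem{GMRS} R. Gitik, M. Mitra, E. Rips and M. Sageev, {\it Widths of subgroups}, Trans. Amer. Math. Soc. {\bf 350} (1998).
\bibitem{Hem} J. Hempel, {\it One-relator surface groups}, Math. Proc. Cambridge Philos. Soc. {\bf 108} (1990).
\bibitem{How} J. Howie, {\it Some results on one-relator surface groups}, Bol. Soc. Mat. Mexicana (3) {\bf 10} (2004), with erratum.
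\bibitem{HS1} J. Howie and M.S. Saeed, {\it Magnus subgroups of one-relator surface groups}, arXiv:0709.4393.
\bibitem{HS2} J. Howie and M.S. Saeed, {\it Freiheitss\"atze for one-relator quotients of surface groups and of limit groups}, arXiv:0709.0416.
\bibitem{JL} A. Jaikin-Zapirain and M. Linton, {\it On the coherence of one-relator groups and their group algebras}, Ann. of Math. {\bf 201} (2025).
\bibitem{JLA} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, {\it The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. {\bf 376} (2020).
\bibitem{Kap} I. Kapovich, {\it The combination theorem and quasiconvexity}, Internat. J. Algebra Comput. {\bf 11} (2001).
\bibitem{Lin1} M. Linton, {\it One-relator hierarchies}, Duke Math. J.; arXiv:2202.11324.
\bibitem{Lin2} M. Linton, {\it Hyperbolic one-relator groups}, Canad. J. Math.; arXiv:2211.04371.
\bibitem{LW} L. Louder and H. Wilton, {\it Negative immersions for one-relator groups}, Duke Math. J. {\bf 171} (2022).
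\bibitem{Luck} W. L\"uck, {\it $L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer (2002).
\bibitem{Mag} W. Magnus, {\it \"Uber diskontinuierliche Gruppen mit einer definierenden Relation}, J. Reine Angew. Math. {\bf 163} (1930).
\bibitem{Mas} B. Maskit, {\it A theorem on planar covering surfaces with applications to $3$-manifolds}, Ann. of Math. {\bf 81} (1965).
\bibitem{MR} A. Myasnikov and V. Remeslennikov, {\it Exponential groups 2: extensions of centralizers and tensor completion of CSA-groups}, Internat. J. Algebra Comput. {\bf 6} (1996).
\bibitem{OA1} OpenAI, {\it Baumslag--Solitar-free one-relator groups are hyperbolic}, preprint, github.com/openai/math (2026).
\bibitem{OA2} OpenAI, {\it Virtual compact specialness of hyperbolic one-relator groups}, preprint, github.com/openai/math (2026).
\bibitem{PT} J. Peterson and A. Thom, {\it Group cocycles and the ring of affiliated operators}, Invent. Math. {\bf 185} (2011).
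\bibitem{RH} {\it Relative hyperbolicity of one-relator groups, and their Baumslag--Solitar subgroups}, preprint, arXiv:2612.24512 (2026).
\bibitem{RR} A. Rhemtulla and D. Rolfsen, {\it Local indicability in ordered groups: braids and elementary amenable groups}, Proc. Amer. Math. Soc. {\bf 130} (2002).
\bibitem{Wei} C.M. Weinbaum, {\it On relators and diagrams for groups with one defining relation}, Illinois J. Math. {\bf 16} (1972).
\bibitem{Wise} D.T. Wise, {\it The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies {\bf 209} (2021).
\end{thebibliography}
\end{document}
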